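\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newcommand{\bC}{{\mathbb C}}
\newcommand{\bQ}{{\mathbb Q}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\fH}{{\mathfrak H}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\ra}{\rightarrow}
\newcommand{\lra}{\longrightarrow}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\numberwithin{equation}{section}

\begin{document}

\title[Effective multiples of the minimal class]{Effective multiples of
the minimal class\\ below $(g-1)!$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section*{Introduction}

Let $(A,\Theta)$ be a complex principally polarized abelian variety
({\em ppav}) of dimension $g$ and let $\theta$ be the cohomology class
of $\Theta$. The minimal class $\theta^k/k!$ is integral and
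indivisible. Which of its multiples are effective? For curves, this is
the question behind Izadi's study \cite{I} of the deformations of curves
in jacobians. We denote by $e_k(g)$ the least positive integer $m$ such
that $m\,\theta^k/k!$ is the class of an effective cycle on every ppav of
dimension $g$. Here is what is known about this number for curves, i.e.,
for $k=g-1$.

For $g\leq 3$, a general ppav is a jacobian and $e_{g-1}(g)=1$. For
$g=4,5$, it is a Prym variety and contains a curve of twice the minimal
class. For $g=6$, Alexeev, Donagi, Farkas, Izadi and Ortega \cite{ADFIO}
found curves of six times the minimal class. Engel, de Gaay Fortman and
Schreieder \cite{EGFS1,EGFS2} proved that these multiples are optimal:
\[
e_3(4)=e_4(5)=2,\qquad e_5(6)=6.
\]

For large $g$, Debarre \cite{D} gave a lower bound of order $\sqrt g$.
Engel and Schreieder \cite{ES} showed that $e_{g-1}(g)$ is divisible by
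every prime $p\leq g/2$, so that it grows at least exponentially.

The known upper bounds come from complete intersections (see
\cite[Section 12.2]{BL}). The intersection of $k$ general translates of
$\Theta$ gives $e_k(g)\leq k!$. It is pointed out in the introduction of
\cite{EGFS2} that one does not know whether, for large $g$, a general
ppav contains a curve whose class is less than $(g-1)!$ times the minimal
class. We show that it does for a set of dimensions of positive density,
and that the ratio $(g-1)!/e_{g-1}(g)$ is unbounded. Write $\rad(r)$ for
the product of the primes dividing $r$.

\begin{theorem}\label{main}
Let $1\leq k\leq g-1$ and put $d=g-k$. Suppose that $k=ar+s$ for some
integers $a,r\geq1$ and $s\geq0$. Then
\[
e_k(g)\leq\frac{\rad(r)^{d+s}}{r}\,k!\,.
\]
\end{theorem}

Taking $r=k$ we obtain the following.

\begin{corollary}\label{cor}
For all $g\geq2$ we have
\[
e_{g-1}(g)\leq\rad(g-1)\,(g-2)!\,.
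\]
In particular, $e_{g-1}(g)<(g-1)!$ whenever $g-1$ is not squarefree, and
$e_{g-1}(g)\leq2\,(g-2)!$ whenever $g-1$ is a power of $2$. More
generally, if $k$ is a power of $2$, then $e_k(k+d)\leq2^d(k-1)!$ for all
$d\geq1$.
\end{corollary}

For instance $e_8(9)\leq 8!/4$. Positive values of $s$ give further
dimensions: with $r=8$ and $s=1$ we find $e_{g-1}(g)\leq(g-1)!/2$ for all
$g\geq10$ congruent to $2$ modulo $8$.

The idea is to write $A$ as a quotient of a second ppav $(B,\Xi)$ and to
intersect the translates of $\Xi$ by all the elements of a subgroup $G$
of order $r$ of the kernel of $B\ra A$. The intersection is invariant
under $G$, so its direct image in $A$ is divisible by $r$. On the other
hand, the isogeny multiplies classes of dimension $d$ only by the $d$-th
power of the {\em exponent} of $G$. We therefore want $G$ to be as far
from cyclic as possible. The translates are then in special position, and
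the point that needs proof is that their intersection has a component of
the expected dimension. We describe this intersection in Section
\ref{secttrans} and find such a component in Section \ref{sectpoint}, by
degenerating its equations to binomials. Theorem \ref{main} is proved in
Section \ref{sectdescent}. The choice of the binomials is a question about
finite abelian groups which is settled in Section \ref{sectapp} (the
Appendix).

The use of isogenies to carry curves from one ppav to another is
classical, see \cite{W,D,JSZ}. The degeneration of theta functions to
their leading terms is also a standard tool, see \cite{M}.

In Section \ref{sectci} we prove that, when $k$ is a power of $2$ and
$k\geq2^d$, no complete intersection in any isogenous abelian variety can
improve on Corollary \ref{cor}.

\begin{theorem}\label{ci}
Let $(A,\Theta)$ be a ppav of dimension $g$ and Picard number one, and
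let $\pi:B\ra A$ be any isogeny. Let $Y\subset B$ be a reduced and
irreducible complete intersection of $k\geq1$ divisors, of dimension
$d=g-k\geq1$. If the subvariety $\pi(Y)$ has class $m\,\theta^k/k!$, then
\[
m\geq\min\{k!,\ 2^d(k-1)!\}.
\]
\end{theorem}

These results fall short of determining the growth of $e_{g-1}(g)$. For
curves we gain at most a factor $(g-1)/2$, and for some $g$, such as
$g=7$, we gain nothing. Theorem \ref{ci} concerns complete intersections
only, and we do not know whether all curves on a very general ppav obey a
factorial lower bound.

\section{Notation and Conventions}

We work over $\bC$. The cohomology class of a cycle $Y$ is denoted by
$[Y]$ and the translate of $Y$ by a point $\alpha$ by $Y_\alpha$. We
write $\equiv$ for numerical equivalence. If $L$ is an ample line bundle
on an abelian variety, $K(L)$ is the finite group of translations which
preserve the isomorphism class of $L$.

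For $\tau$ in the Siegel upper half space $\fH_g$, put
\[
B_\tau:=\bC^g/(\bZ^g+\tau\bZ^g),\qquad
\vartheta(\tau,z):=\sum_{\mu\in\bZ^g}
\exp(\pi i\,{}^t\mu\tau\mu+2\pi i\,{}^t\mu z).
\]
We denote by $\Xi\subset B_\tau$ the divisor of zeros of
$\vartheta(\tau,\cdot)$ and by $\xi$ its class. We say that $\tau$ is
{\em very general} if, in each degree, the Hodge classes of $B_\tau$ are
the rational multiples of a power of $\xi$. This holds outside a
countable union of proper analytic subsets of $\fH_g$ (see
\cite[Section 17.4]{BL}), hence on a dense set.

We use Kleiman's theorem \cite{K} in the following form: general
translates of finitely many subvarieties of an abelian variety meet
properly. In particular, on an abelian variety a product of effective
classes is effective.

\section{The translates of $\Xi$ by a finite group}\label{secttrans}

\subsection{}\label{reduce}
Let $g,k,d,a,r,s$ be as in Theorem \ref{main}. If a prime $p$ divides $r$
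exactly once, we may replace $(a,r)$ by $(ap,r/p)$, because this
multiplies the bound to be proved by $p^{1-d-s}\leq1$. For $r=1$ the
bound is $k!$. So we assume until the end of Section \ref{sectdescent}
that $r>1$ and that every prime factor of $r$ occurs at least twice. Note
that $r\leq k\leq g-1$.

Put $n:=\rad(r)$ and let $\Gamma$ be the abelian group of order $r$ and
exponent $n$, i.e., $\Gamma=\prod(\bZ/p\bZ)^{v_p}$ if $r=\prod p^{v_p}$.

\subsection{}\label{isog}
Multiplication by $n$ on $\bC^g$ induces an isogeny
\[
\pi:B:=B_\tau\lra A:=B_{n\tau}
\]
of degree $n^g$, whose kernel is $\frac1n\bZ^g/\bZ^g$. Let $\theta$ be
the class of the principal polarization $\Theta$ of $A$. In the standard
symplectic bases of the two lattices, $\pi$ multiplies the first $g$
vectors by $n$ and the last $g$ by $1$. Hence $\pi^*\theta=n\xi$ and
\begin{equation}\label{push}
\pi_*(\xi^k)=n^{-k}\pi_*\pi^*(\theta^k)=n^d\,\theta^k.
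\end{equation}

\subsection{}\label{defZ}
Let $\varphi:\bZ^g\ra\Gamma$ be a surjective homomorphism, to be chosen
in the next section. Define
\[
G:=\{\alpha\in\tfrac1n\bZ^g/\bZ^g:\ {}^t\mu\alpha\in\bZ
\hbox{ for all }\mu\in\ker\varphi\}\subset\ker\pi.
\]
Since $\ker\varphi\supset n\bZ^g$, the formula
$\langle\varphi(\mu),\alpha\rangle=\exp(2\pi i\,{}^t\mu\alpha)$
identifies $G$ with the group of characters of $\Gamma$. So $G$ has order
$r$. Our object of study is the $G$-invariant subscheme
\[
Z:=\bigcap_{\alpha\in G}\Xi_\alpha\subset B.
\]
For $c\in\Gamma$, let $\vartheta_c$ be the part of the series $\vartheta$
consisting of the terms with $\varphi(\mu)=c$.

\begin{lemma}\label{eqZ}
The inverse image of $Z$ in $\bC^g$ is defined by the $r$ equations
$\vartheta_c(\tau,z)=0$, $c\in\Gamma$.
\end{lemma}
\begin{proof}
For $\alpha\in G$ we have
\[
\vartheta(\tau,z+\alpha)=\sum_{c\in\Gamma}
\langle c,\alpha\rangle\,\vartheta_c(\tau,z),
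\]
and the character table $(\langle c,\alpha\rangle)$ is an invertible
matrix.
\end{proof}

\section{A point where the translates meet transversally}
\label{sectpoint}

The aim of this section is to prove the following.

\begin{proposition}\label{transv}
There are a surjective homomorphism $\varphi:\bZ^g\ra\Gamma$ and a
non-empty open subset $U$ of $\fH_g$ such that, for all $\tau\in U$, the
scheme $Z$ has an irreducible component of codimension exactly $r$ in
$B_\tau$.
\end{proposition}

\subsection{}\label{pairs}
Let $V$ be a set with $g+1$ elements and let $(\varepsilon_i)_{i\in V}$
be the standard basis of $\bZ^V$. A {\em pair} is a vector
$\varepsilon_i+\varepsilon_j$ with $i\neq j$. We have $g+1\geq r+2$, and
the odd part of $r$ is not $3$ by \ref{reduce}. So Lemma \ref{comb} of
the Appendix provides a homomorphism $\varphi:\bZ^V\ra\Gamma$ which maps
the standard basis onto $\Gamma$ and, for each $c\in\Gamma$, two pairs
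$p_c$ and $p'_c$ such that
\begin{enumerate}
\item $\varphi(p_c)=\varphi(p'_c)=c$,
\item the $r$ vectors $p_c-p'_c$ are linearly independent.
\end{enumerate}
Let $P$ be the set of these $2r$ pairs.

Choose an identification of $\bZ^g$ with the lattice of vectors in
$\bZ^V$ whose coordinates have sum zero. The restriction of $\varphi$ to
this lattice is surjective, since it contains all the differences
$\varepsilon_i-\varepsilon_j$. This restriction is the homomorphism of
Proposition \ref{transv}. The map $\mu\mapsto p_0+\mu$ is a bijection,
compatible with $\varphi$, from $\bZ^g$ onto
\[
\Lambda:=\Big\{\lambda\in\bZ^V:\sum_{i\in V}\lambda_i=2\Big\}.
\]

\subsection{}
Put $|\lambda|^2=\sum\lambda_i^2$ and define an integer valued function
on $\Lambda$ by
\[
F(\lambda):=(g+1)(|\lambda|^2-2)+
\sum_{\varepsilon_i+\varepsilon_j\notin P}\lambda_i\lambda_j,
\]
where the sum is over the pairs which are not in $P$.

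\begin{lemma}\label{F}
The function $F$ vanishes on $P$ and is positive on $\Lambda\setminus P$.
Its quadratic part is positive definite.
\end{lemma}
\begin{proof}
From $2|\lambda_i\lambda_j|\leq\lambda_i^2+\lambda_j^2$ we see that the
sum in the definition of $F$ has absolute value at most
$\frac g2|\lambda|^2$, for any real vector $\lambda$. This proves the
last assertion.

If $\lambda$ is a pair, then $|\lambda|^2=2$, so $F(\lambda)$ is $0$ if
$\lambda\in P$ and $1$ otherwise. If $\lambda\in\Lambda$ is not a pair,
then one of its coordinates is different from $0$ and $1$, and
$|\lambda|^2-2=\sum\lambda_i(\lambda_i-1)\geq2$. Hence
$|\lambda|^2-2\geq\frac12|\lambda|^2$ and
$F(\lambda)\geq\frac12|\lambda|^2>0$.
\end{proof}

\subsection{}
We now prove Proposition \ref{transv}. For $c\in\Gamma$ consider
\[
f_c(t,z):=\sum_{\mu\in\bZ^g,\ \varphi(\mu)=c}
t^{F(p_0+\mu)}\exp(2\pi i\,{}^t\mu z).
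\]
By Lemma \ref{F}, this is a holomorphic function on
$\{|t|<1\}\times\bC^g$ and
\[
f_c(0,z)=\exp\big(2\pi i\,{}^t(p_c-p_0)z\big)+
\exp\big(2\pi i\,{}^t(p'_c-p_0)z\big).
\]
By \ref{pairs}(2), the linear equations
\[
{}^t(p_c-p'_c)z=\tfrac12,\qquad c\in\Gamma,
\]
have a common solution. At this solution every $f_c(0,\cdot)$ vanishes,
and its differential is a nonzero multiple of $p_c-p'_c$. These $r$
differentials are independent. By the implicit function theorem, for all
small real $t>0$ the functions $f_c(t,\cdot)$ still have a common zero at
which their differentials are independent. Fix such a $t$.

Write $F(p_0+\mu)={}^t\mu Q\mu+{}^t\mu\ell$, where $\ell$ is a real
vector and $Q$ is a real symmetric matrix, positive definite by Lemma
\ref{F}. Put
\[
\tau_0:=\frac{\log t}{\pi i}\,Q,\qquad
z_0:=\frac{\log t}{2\pi i}\,\ell.
\]
Since $\log t<0$, the matrix $\tau_0$ is in $\fH_g$, and
\[
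f_c(t,z)=\vartheta_c(\tau_0,z+z_0).
\]
Therefore the functions $\vartheta_c(\tau_0,\cdot)$ have a common zero at
which their differentials are independent. Using the implicit function
theorem once more, we see that the same is true for all $\tau$ in a
neighborhood $U$ of $\tau_0$. By Lemma \ref{eqZ}, the scheme $Z$ is smooth
of codimension $r$ at the corresponding point. \qed

\section{The descent to $A$ and the proof of Theorem \ref{main}}
\label{sectdescent}

We have not excluded the possibility that $Z$ has other components, of
larger dimension. The following form of B\'ezout's inequality shows that
they do no harm.

\begin{lemma}\label{bezout}
Let $D_1,\ldots,D_r$ be translates of $\Xi$. Then
\[
\sum_W\xi^{\dim W}\cdot W\leq\xi^g,
\]
where $W$ runs over the irreducible components of
$D_1\cap\ldots\cap D_r$, with their reduced structure.
\end{lemma}
\begin{proof}
We use induction on $r$, starting from $W=B$ when $r=0$. Let $W$ be a
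component of $D_1\cap\ldots\cap D_{r-1}$. If $W\subset D_r$, then $W$ is
unchanged by intersecting with $D_r$. If not, the components of
$W\cap D_r$ are divisors on $W$ and the sum of their degrees is at most
$\xi^{\dim W}\cdot W$. All the components of $D_1\cap\ldots\cap D_r$
arise in one of these two ways, and all degrees are positive because
$\xi$ is ample.
\end{proof}

\subsection{}\label{vg}
Choose $\varphi$ and $U$ as in Proposition \ref{transv} and let
$\tau\in U$ be very general. Since $G\subset\ker\pi$, the isogeny of
\ref{isog} factors as
\[
B\stackrel{q}{\lra}B/G\stackrel{\overline\pi}{\lra}A.
\]
Let $W$ be a component of $Z$ of codimension $r$ and put
$\overline W:=q(W)$. As $q$ is \'etale, the cycle $q^*\overline W$ is the
sum of the distinct translates of $W$ by $G$, each with multiplicity one.
These translates are components of $Z$. Since $\tau$ is very general,
Lemma \ref{bezout} gives
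\[
q^*[\overline W]=\kappa\,\xi^r\qquad\hbox{with}\qquad0<\kappa\leq1.
\]

Let $\overline Y$ be the intersection cycle, in $B/G$, of $a$ general
translates of $\overline W$ and $s$ general translates of
$\overline\pi^*\Theta$. It is effective of codimension $k$ and
\[
q^*[\overline Y]=\kappa^an^s\,\xi^k.
\]
The degree of $q$ is $r$, so by (\ref{push}) we have
\[
\overline\pi_*[\overline Y]=\frac1r\,\pi_*q^*[\overline Y]
=\kappa^a\,\frac{n^{d+s}}{r}\,\theta^k.
\]
This is the class of an effective cycle on $A$ with integer coefficients.
Since the minimal class is indivisible, it is equal to $m\,\theta^k/k!$
for an integer $m$ with
\[
1\leq m\leq M:=\frac{n^{d+s}}{r}\,k!\,.
\]

\subsection{}
It remains to pass to all ppav. For each $m$, let $S_m\subset\fH_g$ be
the set of period matrices for which $m$ times the minimal class of
codimension $k$ is effective. This is a closed analytic subset. Indeed,
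the relative Chow variety of cycles of fixed dimension and degree in the
universal abelian variety with level structure is projective over the
moduli space, and the cohomology class is locally constant on it.

By \ref{vg}, the closed set $\bigcup_{m\leq M}S_m$ contains $n\tau$ for
every very general $\tau\in U$. Hence it contains the open set $nU$. A
finite union of proper analytic subsets has empty interior, so
$S_m=\fH_g$ for some $m\leq M$. This proves Theorem \ref{main}. \qed

\section{The images of complete intersections}\label{sectci}

In this section $\pi:B\ra A$ and $Y=D_1\cap\ldots\cap D_k$ are as in
Theorem \ref{ci}. Since $B$ has Picard number one, the $D_i$ are ample
and their classes are proportional. Order them so that $D_1$ has the
smallest class and put $L:=\cO_B(D_1)$. Let
\[
G:=\{\alpha\in\ker\pi:\ Y_\alpha=Y\}.
\]
The degree of $Y\ra\pi(Y)$ is $|G|$. The theta group of $L$ defines an
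alternating pairing on $G_0:=G\cap K(L)$ (see \cite[Chapter 6]{BL}). Let
$I\subset G_0$ be a maximal isotropic subgroup.

\begin{lemma}\label{index}
We have $[G:I]\leq k$.
\end{lemma}
\begin{proof}
Let $L'$ be a line bundle with $L'\equiv L$. For each subset $J$ of
$\{1,\ldots,k\}$ with $j\geq2$ elements, the inverse of
$L'(-\sum_{i\in J}D_i)$ is ample. Since $j-1<g$, we have
$H^{j-1}(L'(-\sum_{i\in J}D_i))=0$. The Koszul resolution of the ideal
sheaf $\cI_Y$ then shows that
\[
\bigoplus_{i=1}^kH^0(L'(-D_i))\lra H^0(\cI_Y\otimes L')
\]
is surjective. Now $L'(-D_i)$ has a nonzero section only if it is
trivial. Therefore
\[
\sum_{L'\equiv L}h^0(\cI_Y\otimes L')\leq k.
\]
The translates of $L$ by $G$ fall into $[G:G_0]$ isomorphism classes.
Since $G$ preserves $Y$, they all make the same contribution to this sum.
So
\[
[G:G_0]\cdot h^0(\cI_Y\otimes L)\leq k.
\]

The inverse image of $G_0$ in the theta group of $L$ acts on the nonzero
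space $H^0(\cI_Y\otimes L)$. The inverse image of $I$ is commutative, so
it has an eigenvector there. By maximality, $I$ is its own orthogonal in
$G_0$. Hence the images of this eigenvector under lifts of the different
cosets of $I$ in $G_0$ are eigenvectors with different characters. It
follows that $h^0(\cI_Y\otimes L)\geq[G_0:I]$, which proves the lemma.
\end{proof}

\subsection{}
We now prove Theorem \ref{ci}. Since $I$ is isotropic, $L$ descends to a
line bundle $\overline L$ on $B/I$, and
\[
\chi:=\chi(\overline L)=\chi(L)/|I|
\]
is a positive integer. Write $\pi^*\Theta\equiv\frac uvL$, where $u$ and
$v$ are coprime positive integers. The isogeny $B/I\ra A$ has degree
$(u/v)^g\chi$ and its kernel contains $G/I$. Therefore
\begin{equation}\label{div}
v^g\hbox{ divides }\chi\qquad\hbox{and}\qquad(u/v)^g\chi\geq[G:I].
\end{equation}
By the choice of $D_1$ we have $L^d\cdot Y\geq L^g=g!\,\chi(L)$. So
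\[
m\,\frac{g!}{k!}=\theta^d\cdot\pi(Y)
=\Big(\frac uv\Big)^d\,\frac{L^d\cdot Y}{|G|}
\geq\Big(\frac uv\Big)^d\,\frac{g!\,\chi}{[G:I]},
\]
that is,
\[
m\geq\Big(\frac uv\Big)^d\frac{\chi}{[G:I]}\,k!\,.
\]
There are three cases.
\begin{itemize}
\item If $v\geq2$, then (\ref{div}) and Lemma \ref{index} give
$(u/v)^d\chi\geq v^k\geq k\geq[G:I]$. Hence $m\geq k!$.
\item If $u=v=1$, then $\chi\geq[G:I]$ by (\ref{div}). Hence $m\geq k!$.
\item If $v=1$ and $u\geq2$, then Lemma \ref{index} gives
$m\geq2^dk!/k=2^d(k-1)!$.
\end{itemize}
This proves Theorem \ref{ci}. \qed

\section{Appendix}\label{sectapp}

\subsection{Pairs with prescribed sums in a finite abelian group}
We keep the terminology of \ref{pairs}.

\begin{lemma}\label{comb}
Let $\Gamma$ be an abelian group of order $r\geq2$ and squarefree
exponent. Suppose that the odd part of $r$ is not $3$. Let $V$ be a
finite set with at least $r+2$ elements. Then there are a homomorphism
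$\varphi:\bZ^V\ra\Gamma$ which maps the standard basis onto $\Gamma$ and,
for each $c\in\Gamma$, two pairs $p_c,p'_c\in\varphi^{-1}(c)$, such that
the $r$ vectors $p_c-p'_c$ are linearly independent.
\end{lemma}
\begin{proof}
Identify $\Gamma$ with a subset of $V$ and choose two distinct elements
$y,y'$ of $V\setminus\Gamma$. Put $\varphi(\varepsilon_x)=x$ for
$x\in\Gamma$ and $\varphi(\varepsilon_i)=0$ for $i\notin\Gamma$. Let
$E_c\subset\bQ^V$ be the span of the differences of two pairs in
$\varphi^{-1}(c)$.

It is enough to find linearly independent vectors $w_c\in E_c$, one for
each $c\in\Gamma$. Indeed, write each $w_c$ as a linear combination of
differences of pairs and expand $\bigwedge_cw_c\neq0$. At least one term
$\bigwedge_c(p_c-p'_c)$ of the expansion is nonzero.

Every $E_c$ contains $\varepsilon_y-\varepsilon_0$ and
$\varepsilon_{y'}-\varepsilon_0$. For $c\neq0$ this is seen on the pairs
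$\varepsilon_c+\varepsilon_0$, $\varepsilon_c+\varepsilon_y$ and
$\varepsilon_c+\varepsilon_{y'}$. For $c=0$ it is seen on the three pairs
formed from $\varepsilon_0,\varepsilon_y,\varepsilon_{y'}$.

For $c\neq0$, the space $E_c$ also contains
\[
u_c:=\sum_{x\in\Gamma,\ 2x\neq c}
(\varepsilon_x+\varepsilon_{c-x}-\varepsilon_c-\varepsilon_0)
\in\bQ^\Gamma.
\]
We claim that the $u_c$ span a space of dimension at least $r-2$. For
this it suffices to show that a function $f:\Gamma\ra\bQ$ which is
orthogonal to all the $u_c$, and satisfies the two further conditions
$f(0)=0$ and $\sum_xf(x)=0$, is zero. Let $t_c$ be the number of
solutions of $2x=c$. For such an $f$, orthogonality to $u_c$ reads
\[
(r-t_c)f(c)=-2\sum_{2x=c}f(x).
\]
Suppose $f\neq0$ and choose $c$ with $|f(c)|$ maximal. Then $c\neq0$ and
the equation gives $r-t_c\leq2t_c$, i.e., $t_c\geq r/3$. In particular
$c\in2\Gamma$, so $t_c=r/|2\Gamma|$ and $1<|2\Gamma|\leq3$. Since the
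exponent of $\Gamma$ is squarefree, $|2\Gamma|$ is the odd part of $r$.
This odd part is therefore $3$, contrary to our hypothesis. The claim is
proved.

Now choose $r-2$ values of $c$ for which the $u_c$ are independent and
put $w_c=u_c$ for these values. For the two remaining values of $c$, take
$\varepsilon_y-\varepsilon_0$ and $\varepsilon_{y'}-\varepsilon_0$. The
resulting $r$ vectors are linearly independent.
\end{proof}

\end{document}
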